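\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand\F{\mathbb{F}}
\newcommand\cG{\mathcal{G}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\fpr{fpr}
\DeclareMathOperator\im{im}
\DeclareMathOperator\rk{rank}
\DeclareMathOperator\dist{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title{Greedy bases of primitive groups are almost optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a permutation group of degree $n$, let $b(G)$ be its base size, and let $\cG(G)$ be the largest size of a base found by the greedy algorithm. Blaha proved in 1992 that $\cG(G)/b(G)=O(\log\log n)$, and that this is best possible in general. Cameron conjectured that the ratio is bounded for primitive groups. We prove that every primitive group satisfies $\cG(G)=O\bigl((b(G)+\log\log\log n)\log\log\log n\bigr)$. Thus Cameron's Greedy Conjecture holds up to a factor $(\log\log\log n)^2$.
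\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a permutation group on a set $\Omega$ of size $n$. A \emph{base} for $G$ is a sequence of points fixed only by the identity, and $b(G)$ is the length of a shortest base. Short bases make computation with $G$ efficient, but determining $b(G)$ is NP-hard~\cite{blaha}.

The \emph{greedy algorithm} builds a base by repeatedly choosing a point in a longest orbit of the stabiliser of the points already chosen. Write $\cG(G)$ for the largest size of a base that it can return. Blaha~\cite{blaha} proved that $\cG(G)=O(b(G)\log\log n)$, with logarithms to the base two. For each $b\ge2$ and large $n$ he also found intransitive groups with $b(G)=b$ and $\cG(G)\ge\frac15b\log\log n$. Cameron proposed that primitive groups do much better.

\begin{conj}[Cameron's Greedy Conjecture~\cite{cam}]\label{conj}
The ratio $\cG(G)/b(G)$ is bounded over all finite primitive groups $G$.
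\end{conj}

Published work on the conjecture treats one family at a time. Del Valle and Roney-Dougal~\cite{dvrd} prove it for almost simple groups with socle $\mathrm A_m$, apart from the actions on $r$-subsets with $2r<m<4r^2$. It also holds for sporadic socle~\cite{dv}, for groups of odd order~\cite{bdr}, and for groups of diagonal type~\cite{hrd}. Our result applies to every primitive group, and reduces Blaha's factor to the square of its logarithm.

\begin{thm}\label{main}
There is an absolute constant $C$ such that every primitive permutation group $G$ of degree $n\ge16$ satisfies
\[
\cG(G)\le C\,\bigl(b(G)+\log\log\log n\bigr)\log\log\log n .
\]
\end{thm}

In particular, Blaha's examples have no primitive analogue, however ties are broken. Theorem~\ref{main} does not decide Conjecture~\ref{conj}, and we do not claim that its dependence on $n$ is optimal. The proof uses the classification of finite simple groups.

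Blaha's argument shows that each step multiplies the logarithm of the group order by at most $1-1/b(G)$. We use a further property of a greedy point: no local change to it can shrink its stabiliser. In a product action, this lets us run Blaha's argument on sets of only $(\log\log n)^{O(1)}$ coordinates, even though the group moves these sets. This is done in Sections~\ref{sec:prod} and~\ref{sec:test}. The groups induced on single coordinates follow an approximate greedy process, which we study for symmetric groups in Section~\ref{sec:sym} and for classical groups in Section~\ref{sec:class}. The main tool for the latter is a random walk, which shows that the stabiliser of a locally optimal subspace $E\le V$ has many short orbits on $V/E$ and on $E^*$. Section~\ref{sec:lin} concerns primitive linear groups, and Section~\ref{sec:proof} assembles the proof. Our use of fixed point ratios, written $\fpr$, follows Liebeck and Shalev~\cite{ls99}.

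From now on $G$ is primitive of sufficiently large degree $n$, and
\[
b=b(G),\qquad \ell=\lceil\log\log n\rceil,\qquad\lambda=\log\ell .
\]
A quantity is \emph{small} if it is at most $\ell^{O(1)}$, and an index is \emph{negligible} if its logarithm is small. To assume that a quantity is not small is to assume that it exceeds a suitable fixed power of $\ell$. Implied constants are absolute, as are the positive constants $c$ and $C$, which may change from line to line.

We use two results throughout. The first is \emph{Pyber's bound}: a primitive group $L$ on $\Delta$ has $b(L)\le2\log|L|/\log|\Delta|+24$; see~\cite{dhm,hlm}. The second is Mar\'oti's theorem~\cite{mar}: a primitive group $Q$ of degree $r$ is a Mathieu group, or has order at most $r^{1+\log r}$, or is a \emph{Cameron group}. The last means that $\mathrm A_M^t\le Q\le\mathrm S_M\wr\mathrm S_t$, acting on $t$-tuples of $j$-subsets of $[M]$ with $j\le M/2$. In that case $jt\le\log r$.

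\section{Product actions}\label{sec:prod}

Let $J_0$ act on $\Delta$. A \emph{$\tau$-chain} consists of subgroups $J_0\ge I_1\ge J_1\ge I_2\ge\cdots$ and points $\delta_i\in\Delta$ such that
\[
J_i=(I_i)_{\delta_i}\qquad\text{and}\qquad|J_i|\le2^\tau|(I_i)_\delta|\quad\text{for all }\delta\in\Delta .
\]
It is \emph{full} for a group $T$ if $T_{\delta_1,\dots,\delta_{i-1}}\le I_i$ for all $i$. We often discard the first terms of a chain and renumber.

\begin{lemma}\label{chain}
The following hold for a $\tau$-chain.
\begin{enumerate}
\item[(i)] $|J_i|\le2^\tau|(J_{i-1})_\delta|$ for all $\delta$.
\item[(ii)] If $J_0$ has a base of size at most $\beta$, then $\log|J_i|\le\exp(-i/\beta)\log|J_0|+\beta\tau$.
\item[(iii)] Intersecting with a subgroup of index $2^\sigma$ in $J_0$ gives a $(\tau+\sigma)$-chain.
\item[(iv)] If $\Delta=\Delta_1\times\Delta_2$ as a $J_0$-set, then the $J_i$ form a $\tau$-chain on $\Delta_1$.
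\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (iii) are immediate. In (ii), some base point has a $J_{i-1}$-orbit of length at least $|J_{i-1}|^{1/\beta}$, and we apply (i). For (iv), replace $I_i$ by its stabiliser of the second entry of $\delta_i$.
\end{proof}

By (ii), $O(\beta\lambda)$ steps divide $\log|J_0|$ by any fixed power of $\ell$, up to an error $\beta\tau$.

By the O'Nan--Scott theorem~\cite[Chapter 4]{dm} we may write $\Omega=\Delta^X$ and $G\le L\wr\Sym(X)$. Here $G$ is transitive on the set $X$ of $k\ge1$ \emph{coordinates}, $L$ is primitive on $\Delta$, and one of the following holds:
\begin{itemize}
\item $L$ is almost simple with socle $T$, and $T^k\le G$;
\item $L$ has diagonal type;
\item $L=W\rtimes H$, where $H\le\GL(W)$ is an irreducible primitive linear group over $\F_p$.
\end{itemize}
For a twisted wreath product with socle $T^k$ we take $L=\mathrm{Hol}(T)$. In all other cases $G_x$ induces $L$ on the coordinate $x$. Note that $\log k\le\ell$, $\log\log|\Delta|\le\ell$ and $|G|\le|\Delta|^{bk}$. If $L$ is almost simple then $|L|\le|T|^2\le|\Delta|^{2b}$, so $b(L)=O(b)$.

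Fix a greedy sequence $\alpha_1,\alpha_2,\dots$, continued arbitrarily once it is a base, and put $K_i=G_{\alpha_1,\dots,\alpha_i}$. We may take $\alpha_1$ to be a constant tuple, equal to zero in the affine case. For $D\subseteq X$, let $G_{(D)}$ be the subgroup fixing each coordinate in $D$.

\begin{lemma}\label{induced}
The groups induced on $\Delta^D$ by $K_i\cap G_{(D)}$ form a $|D|\ell$-chain. It is full for any subgroup of $G_{(D)}$ acting trivially on $\Delta^{X\setminus D}$.
\end{lemma}
\begin{proof}
Let $I$ consist of the elements of $K_{i-1}\cap G_{(D)}$ that fix the restriction of $\alpha_i$ to $X\setminus D$, and let $I_i$ be the group it induces. If we replace the restriction of $\alpha_i$ to $D$ by $\delta$, then its stabiliser in $K_{i-1}$ has order between $|I_\delta|$ and $k^{|D|}|I_\delta|$. Both claims follow.
\end{proof}

A \emph{test set} is a union $D$ of some translates, called \emph{units}, of one block of $G$ on $X$. Let $G_*$ be the subgroup stabilising each unit. For a coset $\pi=G_*g$, let $m(\pi)$ be the total size of the units moved by $g$. For $\beta\ge1$, we call $D$ \emph{$\beta$-good} if
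\[
\sum_{\pi\ne G_*}|\Delta|^{-\beta m(\pi)}\le1 .
\]
A number $\mu$ is \emph{admissible} for a group $J$ on $\Delta^D$ if $\mu=1$, or if $3<\mu\le\log|\Delta|$ and $J$ has a subgroup $J^0$ of negligible index whose non-identity elements have fixed point ratio at most $2^{-\mu}$.

\begin{lemma}\label{finish}
Let $D$ be $\beta$-good, and let $J$ be the group induced on $\Delta^D$ by $K_i\cap G_*$. Put $w=|K_i:K_i\cap G_*|$ and $\Phi=w|J|$. Suppose that $b(J)\le\beta$, and that $\log\Phi\le\beta\mu\ell^{O(1)}$ for some admissible $\mu$. Then, for some $j=O(\beta\lambda)$, the group $K_{i+j}$ fixes each coordinate in $D$ and acts trivially on it.
\end{lemma}
\begin{proof}
Let $G_0$ be the kernel of $G_*$ on $\Delta^D$, so that $\Phi=|K_i:K_i\cap G_0|$. Let $\Phi'$ be the corresponding index for $K_{i+1}$. For $\delta\in\Delta^D$, let $\alpha[\delta]$ agree with $\delta$ on $D$ and with $\alpha_{i+1}$ elsewhere. The group $(K_i)_{\alpha[\delta]}\cap G_0$ does not depend on $\delta$. Since $\alpha_{i+1}$ is greedy, $\Phi'$ is at most the number of cosets $G_0g$ meeting $(K_i)_{\alpha[\delta]}$, for every $\delta$. This number is at most $w|J_\delta|$, so
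\begin{equation}\label{f1}
\Phi'\le w|J|^{1-1/\beta}.
\end{equation}

Now choose $\delta$ uniformly. A coset $G_0g$ determines, for each $x\in D$, the coordinate $x^g$ and a bijection between the two copies of $\Delta$. If the coset meets the stabiliser, these bijections match the entries of $\alpha[\delta]$. The arcs $x\to x^g$ form paths and cycles. So if $g$ moves $m\ge1$ coordinates of $D$, the probability of a match is at most $|\Delta|^{-\lceil m/2\rceil}$. Averaging over $\delta$, and using H\"older's inequality and goodness, gives
\begin{equation}\label{f2}
\Phi'\le|J|\bigl(1+\min\{w^{1-1/(2\beta)},(w-1)/2\}\bigr)\le|J|\,w^{1-1/(8\beta)}.
\end{equation}
If $\mu>3$, the same averaging gives
\begin{equation}\label{f3}
\Phi'\le\mathbb E|J_\delta|+\Phi/|\Delta|\le|J:J^0|+2^{1-\mu}\Phi .
\end{equation}

These inequalities also hold at all later steps. By \eqref{f1} and \eqref{f2}, each step multiplies $\log\Phi$ by at most $1-1/(9\beta)$, so $\log\Phi\le\beta\mu$ after $O(\beta\lambda)$ steps. While $\Phi>1$ we have $\Phi'\le3\Phi/4$, since either $w\ge2$ or some $J_\delta$ is a proper subgroup of $J$. So if $\mu=1$, then $O(\beta)$ more steps suffice. Otherwise, by \eqref{f3}, $O(\beta)$ steps make $\log\Phi$ small, and $O(\beta\lambda)$ further steps make $\Phi=1$.
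\end{proof}

\section{Good test sets}\label{sec:test}

A simple group may act in the same way on many coordinates. Such linking is central to the work on Pyber's conjecture in~\cite{bs,dhm}. We need it in the following form.

\begin{lemma}\label{link}
Let $G$ act transitively on $Y$, let $S$ be a non-abelian simple group, and let $\varphi:G_y\to\Aut(S)$ have image containing $S$. Let $B$ be maximal among the blocks containing $y$ such that $\varphi$ extends to $G_B$, and fix an extension. Let $B=B_0\subset\dots\subset B_h=Y$ be a maximal chain of blocks. Then one of the following holds.
\begin{enumerate}
\item[(a)] $|S|^{|Y|/|B|}\le|G|$.
\item[(b)] For some $i$, let $Q=G_{B_{i+1}}/N$ be the primitive group induced on the translates of $B_i$ in $B_{i+1}$. Then $N\le\ker\varphi$, and $G_{B_i}/N$ has a chief factor $S^m$ with $m=|B_i|/|B|$. Moreover $G_B$ is the normaliser in $G_{B_i}$ of one simple factor, and acts on it by $\varphi$.
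\end{enumerate}
\end{lemma}
\begin{proof}
Put $m_i=|B_i|/|B|$. Inducing $\varphi$ gives homomorphisms $\psi_i:G_{B_i}\to\Aut(S)\wr\Sym(m_i)$. The image of $\psi_i$ contains $S^{m_i}$ for $i=0$. If it does so for $i=h$, then (a) holds. Otherwise choose $i$ such that it does so for $i$ but not for $i+1$. Then $S^{m_i}$ is the unique minimal normal subgroup of the image of $\psi_i$. If $\psi_i(N)=1$, then (b) holds.

Suppose that $\psi_i(N)\ne1$. Let $Z\le\psi_{i+1}(N)$ be a minimal normal subgroup of the image of $\psi_{i+1}$. Its projection to $\Aut(S^{m_i})$ is a direct power of a simple group and contains $S^{m_i}$, so it equals $S^{m_i}$. Thus $Z$ is subdirect in $S^{m_{i+1}}$. By Scott's lemma it is a product of diagonal subgroups with disjoint supports, which form a block system. The stabiliser of the support containing $B$ acts on its diagonal subgroup, and this action extends $\varphi$. By the maximality of $B$ the supports are singletons. So $Z=S^{m_{i+1}}$, a contradiction.
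\end{proof}

\begin{cor}\label{linkalt}
Suppose that $|Y|\le k$, and that $G_y$ acts as the alternating or symmetric group on a set $\Lambda_y$ of $r\ge\ell^3$ letters. Then, for some block $B$ containing $y$, this action extends to an action of $G_B$ on a set $\Lambda\supseteq\Lambda_y$ of at most $r+\ell$ letters, and either $|B|\ge r$ or $(r!/2)^{|Y|/|B|}\le|G|$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{link} with $S=\mathrm A_r$. In case (a) take $\Lambda=\Lambda_y$. In case (b), Mar\'oti's theorem shows that $Q$ is a Cameron group, with $jt\le\ell$. The chief factor must be $\mathrm A_{M-j}^t$, so $r=M-j$, and $\varphi$ is the action on the complement of the $j$-set in one of the $t$ components. The stabiliser of this component in $G_{B_{i+1}}$ acts on $\Lambda=[M]$, and corresponds to a block of size at least $M$.
\end{proof}

For $g\in G_B$ we put $\Lambda_{y^g}=\Lambda_y^g$. This identifies the letters attached to each point of $B$ with all but at most $\ell$ elements of $\Lambda$.

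\begin{prop}\label{test}
Fix a maximal chain of blocks from $\{x\}$ to $X$. Let $B'$ be its last member of size at most $\ell^6$. There is an $O(b)$-good test set $D$ of small size which is a union of translates of $B'$. If $B'\ne X$, let $B''$ be the next member, and let $Q$ be the primitive group induced on the translates of $B'$ in $B''$. Then we can also arrange that
\begin{enumerate}
\item[(i)] each translate of $B''$ meeting $D$ contains at least $\ell^4$ coordinates of $D$; and
\item[(ii)] if $Q$ is not a Cameron group, then $D\subseteq B''$, and the translates of $B'$ in $D$ form a base for $Q$.
\end{enumerate}
\end{prop}
\begin{proof}
If $B'=X$, take $X$ as the only unit. Otherwise let $r$ be the degree of $Q$, and put $s=|B'|$ and $u=\ell^4$.

Suppose first that $Q$ is not a Cameron group with $M>\ell^6$. Then $z=\lceil Cu\log^2|Q|\rceil$ is small. If $z\ge r$, take $B''$ as the only unit; this is good since $k\le2^{|B''|}$. If $z<r$, choose $z$ of the $r$ translates at random. In a transitive group, base size times minimal degree is at least the degree. So each non-identity element of $Q$ moves at least $r/\log|Q|$ points. By Chernoff's bound, for some choice each such element moves at least $u\log|Q|$ chosen units. There are at most $k|Q|$ cosets $\pi$, so this choice works.

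In the remaining cases we use a grid of units, indexed by $v\le u$ \emph{rows} and $u$ \emph{letters}. A subgroup $G^\dagger$ of index at most $k$ will act on sets containing the rows and the letters.

If $jt\ge2$, regard the points of $Q$ as subsets of $[t]\times[M]$. As rows take $v=u$ disjoint sets $R$, each with $j-1$ elements in the first component and $j$ in every other. As letters take $u$ further elements $a$ of the first component. The units are the points $R\cup\{a\}$, and $G^\dagger=G_{B''}$.

If $j=t=1$, apply Corollary~\ref{linkalt} to the set $Y$ of translates of $B''$, and put $G^\dagger=G_B$. As rows take $v=\min\{u,|B|\}$ points $y$ of $B$. As letters take $u$ elements common to their sets $\Lambda_y$. A row and a letter specify a translate of $B'$, which we take as a unit. If $v<u$, then $(r!/2)^{k/(rsv)}\le|\Delta|^{bk}$, so $\log r\le2bsv\log|\Delta|$.

In both cases (i) holds. An element fixing two units of a row lies in $G^\dagger$ and fixes that row. An element fixing a row fixes a unit in it if and only if it fixes its letter. Under $G^\dagger$, a row has at most $k^2$ images. A letter has at most $N$ images, where $N\le k^2$ is $tM$ or $|\Lambda|$. For $\beta=Cb$ and $\zeta=|\Delta|^{-\beta s}$, we therefore have
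\[
uk^2\zeta^{u/4}\le\tfrac1{10},\qquad uN\zeta^{v/4}\le\tfrac1{10}.
\]
There are at most $k^{1+2v}N^u$ cosets $\pi$. An element fixing no row moves at least $v(u-1)$ units, so the cosets of such elements contribute at most $1/10$ to the sum defining goodness. An element of $G^\dagger$ moving $i<v$ rows and $i'$ letters moves at least $i(u-1)+(v-i)i'\ge(iu+i'v)/4$ units. Such elements lie in at most $(uk^2)^i(uN)^{i'}$ cosets. Their total contribution is at most $\sum_{(i,i')\ne(0,0)}10^{-i-i'}<1/2$.
\end{proof}

\section{$\mathrm S_M$ and $\mathrm A_M$ on colourings, subsets and partitions}\label{sec:sym}

\begin{lemma}\label{colour}
Let $J_0\le\mathrm S_M$ act on the set of colourings of $[M]$ with $m\ge2$ colours, and put $\theta=1+\log M/\log m$. Suppose that $\tau$ and $\log M$ are small. Then in any $\tau$-chain, $\log|J_i|$ is small for some $i=O(\theta\lambda)$. The same holds for partitions into $m$ parts of equal size at least two, provided that $J_0$ moves at most $M/100$ letters.
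\end{lemma}
\begin{proof}
Put $t=\lceil C\theta(\tau+1)\rceil$. We may assume that $M\ge16t^2$. Fix distinct letters $a_1,\dots,a_t$, and write $\Phi(I)=|I:I_{a_1,\dots,a_t}|$. Let $I=I_i$, and let $O_j$ be the orbit of $a_j$ under $I_{a_1,\dots,a_{j-1}}$.

Starting from $\delta_i$, recolour $a_t,\dots,a_1$ in that order, giving $a_j$ a colour that is least frequent on $O_j\setminus\{a_j\}$. Call the result $\delta$. As $O_j$ contains none of $a_1,\dots,a_{j-1}$, we have
\[
\Phi(I_\delta)\le\prod_j\lceil|O_j|/m\rceil\le\Phi(I)^{1-1/(2\theta)}.
\]
Here we used $\lceil o/m\rceil\le o/\sqrt m$ for $o>m$. An element fixing $a_1,\dots,a_t$ fixes $\delta$ if and only if it fixes $\delta_i$. Hence $\Phi(J_i)\le2^\tau\Phi(I_\delta)$. After $O(\theta\lambda)$ steps we therefore have $\log\Phi(J_i)<t$, for every choice of $t$ letters. So an irredundant base for $J_i$ on $[M]$ has length less than $t$, and $\log|J_i|<t$.

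For partitions, call a part of $\delta_i$ \emph{rich} if at least three quarters of its letters are fixed by $J_0$. All but at most $m/25$ parts are rich. We use rich parts as colours. If $J_0$ moves $a_j$, we recolour it by exchanging it with a fixed letter of a rich part. We always leave a fixed letter in that part, so that $I_\delta$ stabilises it. If parts have size at least $4t$, every rich part is always available. Otherwise $m\ge4t$, and we use each part at most once. Either way at least $\max\{2,m/2\}$ colours are available, and the same proof applies.
\end{proof}

\begin{prop}\label{subsets}
Let $L$ have socle $\mathrm A_M$ and act on $r$-subsets, where $r<M/2$. Put $\beta=b(L)$. In any $\ell$-chain that is full for $\mathrm A_M$, we have $\log|J_i|\le\beta\ell^{O(1)}$ for some $i=O(\beta\lambda)$.
\end{prop}
\begin{proof}
A base covers all but at most two letters, and no three letters lie in exactly the same members of it. So $M/r$ and $\log M$ are $O(\beta)$. Also $\log r\le\ell$, since $|\Delta|\ge2^r$. By fullness, $J_i$ has index at most two in the Young subgroup $Y_i$ fixing $\delta_1,\dots,\delta_i$. So if $Y_i$ has an orbit of length $2^g$, the next step lowers $\log|J_i|$ by at least $g-1-\ell$.

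We first arrange that $\log|J_i|\le M\ell^2$. This is automatic unless $\log M>\ell^2$. In that case we may take $g=\frac r4\log M$ while $\sqrt M$ letters remain uncovered. So fewer remain after $O(M/r)$ steps. Covered letters lie in orbits of length at most $r$, and the bound follows.

By Lemma~\ref{chain}(ii), after $O(\beta\lambda)$ more steps $\log|J_i|\le M+\beta\ell$. If $r\le\ell^2$, we are done. Otherwise $\log|J_i|=O(\beta r)$. While $Y_i$ moves at least $3r$ letters it contains $r$ disjoint transpositions, so we may take $g=r$. Hence $\log|J_i|=O(r\ell)$ after $O(\beta)$ steps, and $\log|J_i|\le r/100+\beta\ell$ after $O(\beta\lambda)$ more.

Now either $r=O(\beta\ell)$ and we are done, or $J_i$ moves at most $2\log|Y_i|\le r/2$ letters. In the latter case the $r$-subsets induce all $2$-colourings of these letters. Lemma~\ref{colour} then finishes the proof, since $\log r=O(\beta)$.
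\end{proof}

\begin{prop}\label{partitions}
Let $L$ have socle $\mathrm A_M$ and act on partitions into $m$ parts of equal size. In any $\ell$-chain, $\log|J_i|$ is small for some $i=O(b(L)\lambda)$.
\end{prop}
\begin{proof}
Since $2^{cM}\le|\Delta|\le m^M$, we have $\log M=O(\ell)$, $b(L)=O(\ell)$ and $\log M/\log m=O(b(L))$. We may assume that $M$ is not small. After $O(b(L)\lambda)$ steps we reach a group $J$ with $\log|J|\le M/(100\ell^2)$.

For $A\subseteq[M]$, let $J[A]$ be the subgroup supported in $A$. As in the measuring argument of Chermak and Delgado~\cite{cd}, the function $\log|J[A]|-|A|/\ell^2$ is supermodular, so it has a unique largest maximiser $A$. Then $A$ is $J$-invariant, and $|A|\le M/100$. The group $\bar J=J/J[A]$ acts faithfully on $\Lambda=[M]\setminus A$. By maximality,
\begin{equation}\label{sparse}
\text{every subgroup $Y\le\bar J$ moves at least $\ell^2\log|Y|$ letters.}
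\end{equation}

Let $\delta$ be the next point of the chain, and apply to it a uniformly random $\sigma\in\Sym(\Lambda)$. We claim that an element $g\in\bar J$ moving $s$ letters preserves the resulting partition of $\Lambda$ with probability at most $(1-p)^s$, for an absolute constant $p>0$.

To see this, view $\sigma$ as placing letters in positions. Perform $\lfloor s/100\rfloor$ rounds, each revealing at most four letters. In a round, choose $x\ne x^g$ with both unrevealed, and reveal the position of $x$. At most $M/20$ unrevealed positions are the only such position in their part. So with probability at least $0.9$ we can reveal another letter $y$ in the part of $x$, and with probability at least $0.9$ we have $y\ne x^g$. Reveal the position of $y^g$, and then that of $x^g$. They lie in different parts with probability at least $0.45$. Thus each round shows, with probability at least $1/3$, that $g$ does not preserve the partition. Since $s\ge\ell^2$ for $g\ne1$, the claim follows.

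The sum of $(1-p)^s$ over $g\in\bar J$ equals $\mathbb E|\bar J_{(R)}|$, where $R$ contains each letter independently with probability $p$. We show that this is at most $4$. We may suppose that $R$ contains $C\ell$ independent random sets $R'$ of density $p/(C\ell)$. Let $1\ne Y\le\bar J$ and $y=\log|Y|$. Test letters for membership of $R'$ one at a time. Always choose an untested letter moved by the stabiliser in $Y$ of the members found so far. Each success at least halves this stabiliser. If $|Y_{(R')}|>|Y|^{1/2}$, then by \eqref{sparse} there are $\lceil\ell^2y/2\rceil$ tests with fewer than $y/2$ successes. By Chernoff's bound this has probability at most $2^{-y}$. Hence $\mathbb E|Y_{(R')}|\le|Y|^{1/2}+1$. Iterating $C\ell$ times with Jensen's inequality gives the bound $4$.

Let $I\le J$ be the next group of the chain, and put $N=I\cap J[A]$. For some $\sigma$ we have $|I_{\delta^\sigma}|\le4|N_{\delta^\sigma}|=4|N_\delta|$, since $\sigma$ centralises $N$. So $|I_\delta:N_\delta|\le2^{\ell+2}$. Intersect the rest of the chain with $N_\delta$, and apply Lemma~\ref{colour}.
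\end{proof}

\section{Classical groups}\label{sec:class}

Let $\Gamma$ be one of the quasisimple groups $\SL$, $\mathrm{SU}$, $\mathrm{Sp}$, $\Omega$ on its natural module $U=\F_q^d$. We assume that $d>12$ and $\log(d\log q)=O(\ell)$. For a linear map $g$, put $\nu(g)=\min_{z\in\F_q}\rk(g-z)$. We use the facts that $\Gamma$ has $q^{O(d)}$ conjugacy classes~\cite{fg}, and that the class of $g$ has size at least $q^{cd\nu(g)}$; see~\cite[Section 6]{lt}.

\begin{lemma}\label{fprlin}
Let $S\le\GL(W)$ be quasisimple, with $C_W(S)=0$. Let $g\in\GL(W)$ normalise $S$, and let $\kappa$ be the index of its centraliser in $S/Z(S)$. Then $\fpr(g)\le\kappa^{-c\log|W|/\log|S|}$.

In particular, let $S$ be an image of $\Gamma$, with $W$ a sum of non-trivial irreducible modules. Then each non-identity element of $S\,C_{\GL(W)}(S)$ has fixed point ratio at most $\max\{q^{-cd},|W|^{-c/d}\}$.
\end{lemma}
\begin{proof}
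Suppose that $\kappa>1$. The $S$-conjugates of the commutators $[g,s]$ map onto a normal subset of $S/Z(S)$ of size at least $\kappa$. By~\cite[Theorem 1.1]{ls01}, every element of $S/Z(S)$ is a product of $O(\log|S|/\log\kappa)$ elements of this subset. So $S$ is generated by two such products. Each factor fixes a subspace of codimension at most twice that of $C_W(g)$. As $C_W(S)=0$, the first claim follows. For the second, either $\kappa\ge q^{cd}$, or $g$ centralises $S$ and $[W,g]$ is a non-zero submodule.
\end{proof}

\begin{lemma}\label{images}
Let $K\le\GL_N(q)$, and let $a\ge0$ be an integer. Suppose that the vectors in $K$-orbits of length at most $q^s$ have density at least $q^{-a}$. Then there are at most $2q^{1+2s\rho+aN}$ subspaces of dimension at most $\rho$ of the form $\im(g-z)$, with $g\in K$ and $z\in\F_q$.
\end{lemma}
\begin{proof}
Fix one map $g-z$ for each subspace, and choose $2\rho$ of the given vectors at random. While their images span a subspace of codimension greater than $a$ in $\im(g-z)$, the next image enlarges the span with probability at least $1/2$. So the final codimension is at most $a$ with probability at least $1/2$. Hence, for some choice of vectors, half of the subspaces are determined by $z$, the $2\rho$ images under $g$, and $a$ further vectors.
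\end{proof}

\subsection{Subspaces and matrices}

We consider two kinds of action together.
\begin{itemize}
\item[(S)] The group lies in $\Gamma$, and $e\le d/2$. The set $\Delta$ is a $\Gamma$-orbit of $e$-spaces, which are totally singular or non-degenerate if there is a form. For $\Gamma=\SL(U)$ we also allow an orbit of incident or complementary pairs of subspaces of dimensions $e$ and $d-e$.
\item[(M)] The set $\Delta$ is a subgroup of index at most $q^2$ in the additive group of all $d\times e$ matrices, with $e\le d$, or of all symmetric, alternating or hermitian $d\times d$ matrices, with $e=d$. The group preserves $\Delta$, and lies in $\GL_d(q)\times\GL_e(q)$ or $\GL_d(q)$ respectively.
\end{itemize}
We regard the points as subspaces of a module $V$ of dimension $N\le2d$. In (S), $V$ is $U$, or $U\oplus U$ for pairs. In (M), a matrix is the graph of a map $U_1\to U_2$ in $V=U_1\oplus U_2$, where $\dim U_1=e$ and $\dim U_2=d$. We compute $\nu$ on $V$, and put $\dist(E,F)=\dim E/(E\cap F)$. Base sizes refer to the induced permutation groups.

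\begin{lemma}\label{fprgeo}
In {\rm(S)} and {\rm(M)}, if $e\ge C$ then $\fpr(g)\le q^{2-ce\nu(g)}$.
\end{lemma}
\begin{proof}
In (S), let $\sum m_\chi\chi$ be the permutation character. By~\cite[Theorem A]{lt}, $|\chi(g)|\le\chi(1)^{1-\theta}$, where $\theta=c\log|g^\Gamma|/\log|\Gamma|\ge c\nu(g)/d$. H\"older's inequality gives $\fpr(g)\le(\sum m_\chi/|\Delta|)^\theta$. By Cauchy--Schwarz, $\sum m_\chi\le q^{O(d)}|\Delta|^{1/2}$. Since $|\Delta|\ge q^{cde}$, the result follows.

In (M), write $g=(g_1,g_2)$. On the whole space of matrices, Lemma~\ref{fprlin} for the special linear groups bounds $\fpr(g)$ by both $q^{-cd\nu(g_1)}$ and $q^{-ce\nu(g_2)}$. This suffices unless $\nu(g_1),\nu(g_2)<e/10$ and the dominant eigenvalues of $g_1$ and $g_2$ differ. In that case $g$ acts as a non-identity scalar on a subgroup of order at least $q^{cde}$, which also suffices. Passing to $\Delta$ costs a factor of at most $q^2$.
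\end{proof}

\begin{prop}\label{geo}
In {\rm(S)} or {\rm(M)}, suppose that $d/e=O(\ell^3)$, that $b(J_0)=O(d/e)$, and that $\tau\le d\ell^{O(1)}\log q$. Then in any $\tau$-chain, $\log|J_i|\le d\ell^{O(1)}\log q$ for some $i=O(\lambda d/e)$.
\end{prop}
\begin{proof}
Write $\Theta$ for any quantity bounded by $d\ell^{O(1)}$. We may assume that $d$ is not small. Put $R=\lfloor d/\ell^7\rfloor$. After $O(\lambda d/e)$ steps, we may assume that $|J_0|<q^{c_0R^2}$, where the constant $c_0>0$ is fixed in Step 2.

\medskip\noindent\emph{Step 1: local optima.}
Starting from $\delta_i$, move a distance of at most $4$ within $\Delta$ whenever this divides the order of the stabiliser in $I_i$ by more than $q^R$. The number of moves is small. Let $E_i$ be the final point. Only $q^\Theta$ subspaces are this close to $\delta_i$, so the stabiliser of $E_i$ has index at most $q^\Theta$ in $J_i$.

\medskip\noindent\emph{Step 2: short orbits.}
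Write $I=I_i$ and $E=E_i$. We claim that, in each of $V/E$ and $E^*$, the vectors in $I_E$-orbits of length at most $q^{3R}$ have density at least $q^{-O(1)}$.

Define a random neighbour $E'=E^{1+Y}\in\Delta$ as follows. In (S), let $1+Y$ be a product of two independent random long root elements of $\Gamma$. In (M), let $Y:U_1\to U_2$ be the difference of two independent random matrices of rank two of the relevant kind, conditioned to lie in $\Delta$. This condition has probability at least $q^{-2}$. In each case $\rk Y\le4$.

Before conditioning, the distribution of $Y$ is invariant under $\Gamma$ or the general linear groups. Their orbits on non-zero vectors and covectors of the natural modules have density at least $q^{-O(1)}$. This has two consequences.

First, let $F\in\Delta$ with $\dist(E,F)\le e/10$. With probability at least $1-q^{-e/2}$ we have $\im Y\cap(E+F)=0$, and $Y$ maps $E\cap F$ onto $\im Y$. Then $E'\cap F=E\cap F\cap\ker Y$, so
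\begin{equation}\label{away}
\dist(E',F)=\dist(E,F)+\dist(E,E').
\end{equation}

Second, with probability $1-o(1)$, the space $(E+E')/E$ contains a random vector whose distribution is at most $q^{O(1)}$ times the uniform distribution on $V/E$. For pairs, take the vector whose two entries come from the two root elements. The same holds for the annihilator of $E\cap E'$ in $E^*$.

Call $E'$ \emph{bad} if the $I_{E'}$-orbit of $E$ has length greater than $q^R$. Suppose that $E'$ is bad with probability at least $1/2$. We define a walk on the orbit $E^I$, starting at $E$. In each round, step from the current point $E^g$ to $(E')^g$, where $E'$ is a random bad neighbour. Then step to a uniform point in the orbit of $E^g$ under the stabiliser of $(E')^g$. The two steps have the same length $j$, where $1\le j\le4$. Run $t=\lfloor\varepsilon R\rfloor$ rounds, for a sufficiently small absolute constant $\varepsilon>0$.

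Fix $F\in E^I$. A walk ending at $F$ stays within distance $8t$ of $F$. Call a round \emph{exceptional} if its first step fails to increase the distance to $F$ by $j$, or its second step decreases that distance by $j$. By \eqref{away}, the first event has probability at most $2q^{-e/2}$. A step from $A$ that moves towards $F$ by its full length ends between $A\cap F$ and $A+F$. There are only $q^{O(t)}$ such steps, so the second event has probability at most $q^{O(t)-R}$. Thus, given the past, a round within this range is exceptional with probability at most $q^{-R/2}$.

An exceptional round lowers the distance to $F$ by at most $8$, and any other round raises it. So a walk ending at $F$ has at least $t/9$ exceptional rounds. This has probability at most $2^tq^{-Rt/18}\le q^{-c_0R^2}$, for a suitable $c_0$. As $F$ was arbitrary, $|E^I|\ge q^{c_0R^2}>|I|$, a contradiction.

So $E'$ is not bad with probability at least $1/2$. For such $E'$, local optimality gives
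\[
|I_E:I_{E,E'}|\le q^R|I_{E'}:I_{E,E'}|\le q^{2R}.
\]
Every vector of $(E+E')/E$, and of the annihilator of $E\cap E'$, therefore has an $I_E$-orbit of length at most $q^{2R+4}$. The claim follows.

\medskip\noindent\emph{Step 3: few nearby images.}
Put $\Sigma_i=E_1+\dots+E_i$ and $\Pi_i=E_1\cap\dots\cap E_i$. Let $\kappa=\varepsilon'e$, for a sufficiently small absolute constant $\varepsilon'>0$. For some $i=O(d/e)$, the point $E=E_{i+1}$ satisfies
\[
\dim(\Sigma_i+E)/\Sigma_i\le\kappa\qquad\text{and}\qquad\dim\Pi_i/(\Pi_i\cap E)\le\kappa .
\]
Let $K$ be the stabiliser of $E_1,\dots,E_i$ in $I_{i+1}$. By Step 1 it has index at most $q^\Theta$.

We count the points $E^g$ with $g\in K$ and $\nu(g)\le\rho$, where $\rho\le R$. Write $Y=g-z$, of rank at most $\rho$. By Step 2 and Lemma~\ref{images}, the image of $Y$ on each $V/E_j$ with $j\le i$ has $q^{O(R\rho+d)}$ possible values. Since $V/\Pi_i$ embeds in $\bigoplus_jV/E_j$, there are $q^{O(i(R\rho+d))}$ possibilities for $\Pi_i+\im Y$. Dually, the same bound holds for $\Sigma_i\cap\ker Y$. Now
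\[
E\cap\Sigma_i\cap\ker Y\ \le\ E^g\ \le\ E+\Pi_i+\im Y .
\]
Each end differs from $E$ in dimension by at most $\kappa+\rho$, and $\dist(E,E^g)\le\rho$. So the number of points $E^g$ is at most
\begin{equation}\label{few}
q^{O(iR\rho+id+\kappa\rho)}\le q^{\Theta+c_1e\rho/2},
\end{equation}
where $c_1$ is the constant in Lemma~\ref{fprgeo}. Here we used $iR=O(e/\ell)$. The bound also holds for $\rho>R$, since $|K|\le q^{R^2}$.

\medskip\noindent\emph{Step 4: comparison with a random point.}
Let $Z=K_E$. In each coset $Zg\subseteq K$, choose $g$ with $\nu(g)$ least. For $h\in Z$ we have $\nu(hg)\ge\nu(g)$ and $\nu(h)\le2\nu(hg)$. Hence $\nu(hg)\ge\nu(g)/2+\nu(h)/4$. By Lemma~\ref{fprgeo} and \eqref{few},
\[
\min_\delta|K_\delta|\le\sum_{g\in K}\fpr(g)\le q^\Theta\sum_{h\in Z}q^{-c_1e\nu(h)/4}.
\]
At most $q^{1+2N\rho}$ elements have $\nu=\rho$, so $\sum_hq^{-3N\nu(h)}\le2q$. By H\"older's inequality, the last displayed sum is at most $2q|Z|^{1-\eta}$, where $\eta=c_1e/(12N)$.

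On the other hand, $|Z|\le|J_{i+1}|\le q^\Theta\min_\delta|K_\delta|$. So $|Z|^\eta\le q^\Theta$. Since $1/\eta$ is small, $|Z|\le q^\Theta$, and hence $|J_{i+1}|\le q^\Theta$.
\end{proof}

We now treat large values of $d/e$. The primitive \emph{subspace actions} are those in (S) and two others in characteristic two, for which we put $e=1$; see~\cite{kl}. These are the orthogonal groups on non-singular $1$-spaces, and the symplectic groups on quadratic forms of a given type.

\begin{prop}\label{thin}
Let $d/e\ge\ell^3$. Suppose either that $J_0$ lies in an almost simple group in a subspace action, or that $J_0$ is a group of additive maps normalising $\Gamma$ on $U\otimes\F_q^e$ or $(U\oplus U^*)\otimes\F_q^e$. Then the conclusion of Proposition~\ref{geo} holds for every $2e\ell$-chain that is full for $\Gamma$.
\end{prop}
\begin{proof}
By Pyber's bound, if $\dim A\ge2e+1$, then $O(\dim A/e)$ suitable $e$-spaces span $A$ and force a semilinear map preserving them to be scalar on $A$. The stabiliser of a tensor of rank $e$ preserves its support, which can be any $e$-space.

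\medskip\noindent\emph{Case 1: $\Gamma=\SL(U)$ on $e$-spaces or on $U\otimes\F_q^e$.}
Put $\tau=2e\ell$. Let $E_i$ be $\delta_i$ or its support. Suppose that $\Sigma=E_1\oplus\dots\oplus E_i$ has dimension $ie$ and codimension at least $2e+\tau+3$. Consider the points whose subspace has dimension $e$ and meets $\Sigma$ trivially. By fullness they form one $I_{i+1}$-orbit, and the other points have density less than $2^{-\tau-1}$. So $\delta_{i+1}$ is one of them.

After at most $d/e$ steps, therefore, $U=E_1\oplus\dots\oplus E_i\oplus A$ with $\dim A=O(e\ell)$. Now $J_i$ has a base of size $O(\ell)$. Indeed, this many points force an element to be scalar on $E_1\oplus E_2\oplus A$. One more, with subspace diagonal in $\Sigma$, makes it scalar on $U$. As it fixes $\delta_1$, it is then trivial. By Lemma~\ref{chain}(ii), $O(\ell^2)$ more steps give $\log|J_i|=O(e\ell^2)$.

\medskip\noindent\emph{Case 2: all other actions.}
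Pass to a subgroup of negligible index that induces inner automorphisms on $\Gamma$. The tolerance $\tau$ is now at most $e\ell^{O(1)}$. Let $J$ be a term of the chain, let $\tilde J\le\Gamma$ be the preimage of its projective image, and let $s=\lceil(1+\log_q|J|)^{1/2}\rceil$.

Fix vectors or covectors in orbits longer than $q^s$ for as long as possible. After at most $s$ choices, $\tilde J$ is reduced to a group with no such orbit. By Lemma~\ref{images} and its dual, this group has $q^{O(s\rho)}$ elements with $\rk(g-1)=\rho\ge1$; for $\rho>s$ we use its order. So $O(s)$ random vectors form a base for it with positive probability. Hence there are $A\le U$ and $A'\le U^*$, of dimension $O(s)$, whose joint pointwise stabiliser in $\tilde J$ is trivial.

It follows that some $O(1+s/e)$ points have joint stabiliser of order $q^{O(1)}$ in $J$. We check this for each action.
\begin{itemize}
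\item For pairs and tensors, one point can prescribe an $e$-space of either $U$ or $U^*$, so the opening remark applies. One further tensor removes the kernel of the projective action.
\item For subspaces of a space with a form, identify $U^*$ with $U$, and enlarge $A+A'$ to a non-degenerate space of dimension $C(s+e)$, or to $U$. Apply Pyber's bound to its classical group acting on members of $\Delta$ inside it, or to a primitive quotient of this action if $e$ is bounded. Such a base spans a subspace of bounded codimension, so we may assume that it spans.
\item For quadratic forms, any $u$ is fixed by the stabiliser of two forms $Q$ and $Q+(u,\cdot)^2$. These have the same type if $Q(u)=0$.
\end{itemize}

Put $x=\log_q|J|$. While $x\ge C(\tau+1)d/e$, each step therefore lowers $x$ by at least $c\min\{x,e\sqrt x\}$. As $x\le2d^2$, this lasts for $O(d/e+\log d)=O(d/e)$ steps.
\end{proof}

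\subsection{Non-subspace actions}

\begin{lemma}\label{nonsub}
Let $L$ be primitive with socle $T=\Gamma/Z(\Gamma)$, in a non-subspace action. Then non-identity elements of $T$ have fixed point ratio at most $q^{-cd}$, and some two-point stabiliser $Y$ in $T$ has $\log|Y|\le d\ell^{O(1)}\log q$.
\end{lemma}
\begin{proof}
By~\cite[Theorem 1]{bur}, elements $x$ of prime order satisfy $\fpr(x)<|x^L|^{-1/2+3/d}$. This gives the first claim. Summing $\fpr(x)^2$ shows that some $Y$ contains at most $q^{O(d)}$ elements of prime order.

Let $P$ be a Sylow $p$-subgroup of $Y$, where $p$ divides $q$, and let $N$ be the number of solutions of $x^p=1$ in $P$. The group $P$ has derived length $O(\ell)$ and exponent $p^{O(\ell)}$. Choose a minimal subgroup $B$ with $|B/B'|\ge|P|^{c/\ell}$. Every proper subgroup of $B$ has smaller abelianisation, so $B$ has class at most two, by a theorem of Thompson~\cite{tho}.

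Put $Z=Z(B)$, so that $|Z/Z^p|\le N$. The $p$th power map $\Omega_1(B/Z)\to Z/Z^p$ is polynomial of degree at most two. By Warning's second theorem it has at least $|\Omega_1(B/Z)|/N^2$ zeros. Each zero contains a solution of $x^p=1$, so $|\Omega_1(B/Z)|\le N^3$. Hence $|B|\le N^{O(\ell)}$ and $|P|\le N^{O(\ell^2)}$.

Finally, lift $Y$ to $\Gamma$. By~\cite{col}, $Y/O_p(Y)$ has a subgroup of index $d^{O(d)}$ which is a central product of an abelian $p'$-group and groups of Lie type in characteristic $p$. Thus $|Y|\le d^{O(d)}q^d|P|^3$.
\end{proof}

\section{Primitive linear groups}\label{sec:lin}

In this section $L=W\rtimes H$. For a component $S$ of $H$, write $\bar S=S/Z(S)$. As $H$ is primitive, $W$ is a sum of $e$ copies of an irreducible $\F_pS$-module $W_S$, for some $e$.

\begin{lemma}\label{linear}
One of the following holds.
\begin{enumerate}
\item[(i)] We have $b(L)=O(\lambda)$, and some vector $w$ satisfies $\log|H_w|\le\mu\ell^{O(1)}$, with $\mu$ admissible for $H$.
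\item[(ii)] Some component $S$ is a classical group $\Gamma$ of dimension $d\ge C$, with $W_S=U$ and $e=O(d)$.
\item[(iii)] Some component $S$ is an image of such a group $\Gamma$, and $e=O(1)$. The module $W_S$ is a quotient, by a subgroup of order at most $q^2$, of a module of type {\rm(M)} consisting of $d\times d$ matrices.
\item[(iv)] Some component $S$ is $\mathrm A_M$ with $M\ge C$, the module $W_S$ is its fully deleted permutation module, and $e\log p=O(\log M)$.
\end{enumerate}
In {\rm(ii)}, {\rm(iii)} and {\rm(iv)}, $b(L)$ is $O(1+d/e)$, $O(1)$ and $O(\log M)$ respectively.
\end{lemma}
\begin{proof}
Let $S_1,\dots,S_m$ be the components and $E$ their product, so that $m\le\ell$. Let $F_i$ be the endomorphism field of $W_{S_i}$, and $u_i$ its dimension over $F_i$. Let $A$ be a maximal abelian normal subgroup of $H$. It spans a field $F_0$. The Fitting subgroup of $C_H(A)$ is a central product of $A$ and extraspecial groups, and has order at most $(\dim W)^2$ modulo $A$. Since the generalised Fitting subgroup contains its centraliser,
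\[
|H:EA|\le2^{O(\log^2\dim W)}\prod_i|\Out(\bar S_i)| .
\]
This index is negligible. Pyber's bound gives $b(L)=O(1+\sum\log|S_i|/\log|W|)$.

Let $\varepsilon>0$ be a sufficiently small absolute constant. Suppose first that $\sum\log|S_i|\le\varepsilon\log|W|$. For $g\in EA$, let $\kappa_i$ be the class size of its image in $\bar S_i$. A weighted geometric mean of the bounds in Lemma~\ref{fprlin} gives $\fpr(g)\le\prod\kappa_i^{-c/\varepsilon}$. Every non-abelian simple group $T$ satisfies $\sum_{t\in T}|t^T|^{-C}\le2$. For Lie type this follows from the class number bound, and for alternating groups by counting elements by support. So the average order of a vector stabiliser in $EA$ is at most $2^m|A|$. Thus (i) holds with $\mu=\log|F_0|$. Here and below, a value $\mu\le3$ is replaced by $1$.

Suppose next that some $S=S_i$ has $\log|S|\ge\frac\varepsilon3\log|W|$, with $u_i$ larger than a suitable absolute constant. By the bounds on degrees and fields of definition in~\cite[Sections 5.3 and 5.4]{kl}, there are two possibilities. Either $\bar S=\mathrm A_M$ and $u_i=O(M\log M)$, or $S$ is classical of large dimension $d$ in characteristic $p$ and $u_i=O(d^2\log d)$. In the first case, \cite[Theorem 7]{jam} identifies the module as the one in (iv). In the second, we use \cite[Theorem 5.1]{lub} and Steinberg's tensor product theorem. Up to automorphisms, the module is $U$, or the non-trivial composition factor of $\Lambda^2U$, $S^2U$, $U\otimes U^\sigma$ or $U\otimes(U^*)^\sigma$, where $\sigma$ is a field automorphism. This gives (ii) or (iii). The bounds on $e$ follow from $\log|W|=O(\log|S|)$. Those on $b(L)$ follow from Pyber's bound and $C_H(S)\le\GL_e(F_i)$.

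In the remaining case every $\log|S_i|$ is $O(\log|W|)$. Call $S_i$ \emph{large} if $\log|S_i|\ge\log|W|/\ell^2$. Then $\dim_{F_i}W\le\ell^2u_i^2$. Either some large component has bounded $u_i$, or there are at least three large components. In the latter case, the one with least $u_i$ satisfies $u_i^3\le\dim_{F_i}W$, so $u_i\le\ell^2$. Either way, $\dim_{F_i}W$ is small for some $i$. Hence $m=O(\lambda)$. The $F_i$-linear elements of $N_H(S_i)$ form a subgroup of negligible index, so (i) holds with $\mu=\log|F_i|$ and $w=0$.
\end{proof}

If (ii) holds with $e<d/2$, then $\bar S$ is not a section of $\GL_e(q)$. So $S$ is normal in $H$, and we have a homomorphism $\varphi:G_x\to\Aut(\bar S)$.

\begin{lemma}\label{linkbase}
In this situation, suppose that $\varphi$ extends to $G_B$ for a block $B$ containing $x$, and let $\emptyset\ne Y\subseteq B$. Then the group induced by $G_{(Y)}$ on $\Delta^Y$ has base size $O(1+d/(e|Y|))$.
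\end{lemma}
\begin{proof}
First fix zero. At each $y\in Y$, the projective action on the natural module is equivalent to the action through $\varphi$ on $U$ or on $U^*$. One of these, say $U$, occurs for at least half of the coordinates. At each such coordinate, a tensor of rank $e$ prescribes any $e$-space of $U$ that we wish. By Pyber's bound, $O(d/e)$ such subspaces force $\varphi(g)=1$. This takes $O(1+d/(e|Y|))$ points of $\Delta^Y$. Then $g$ lies in $1\otimes\GL_e(q)$ at each coordinate, and one more tensor of rank $e$ at each makes it trivial.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Fix $x\in X$. We shall find a test set $D$ for which, after $O((b+\lambda)\lambda)$ steps, the hypotheses of Lemma~\ref{finish} hold with $\beta=O(b+\lambda)$. The argument applies simultaneously to all translates of $D$, and these cover $X$. It will follow that $K_i=1$ for some $i=O((b+\lambda)\lambda)$, as required.

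\subsection{The case $\log|\Delta|>\ell^3$}

Take single coordinates as units. At most $k^{2j}$ cosets $\pi$ have $m(\pi)=j$, so every $D\subseteq X$ is $1$-good. We use the chain $(J_i)$ of Lemma~\ref{induced}.

For the groups in Table~\ref{tab} we have $b(L)=O(b+\lambda)$, and we take $D=\{x\}$. The table gives an admissible $\mu$, and the reason why $\log|J_i|\le b\mu\ell^{O(1)}$ after $O(b\lambda)$ steps. We pass to subgroups of negligible index by Lemma~\ref{chain}(iii) where necessary.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
$L$&$\mu$&Reason\\\hline
base size two&$1$&Lemma~\ref{chain}(i)\\
subsets or partitions&$1$&Propositions~\ref{subsets}, \ref{partitions}\\
Lie type of bounded rank&$c\log q$&$\log|L|=O(\log q)$\\
classical, subspace action&$ce\log q$&Propositions~\ref{geo}, \ref{thin}\\
classical, non-subspace action&$cd\log q$&Lemmas~\ref{nonsub}, \ref{chain}(i)\\
diagonal, socle $T^2$&$\log\kappa$&Lemma~\ref{chain}(i)\\
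Lemma~\ref{linear}(i)&as given there&Lemma~\ref{chain}(i)\\
Lemma~\ref{linear}(ii), $e\ge d/2$&$cd\log q$&Proposition~\ref{geo}\\
Lemma~\ref{linear}(iii)&$cd\log q$&Proposition~\ref{geo}
\end{tabular}
\medskip
\caption{The cases in which one coordinate suffices.}\label{tab}
\end{table}

Admissibility follows from Lemmas~\ref{fprlin}, \ref{fprgeo} and~\ref{nonsub}. For bounded rank or bounded $e$ we use instead the bound $\fpr=O(q^{-1/2})$ from~\cite{lsaxl}. In subspace actions, $d/e=O(b)$.

For socle $T^2$, let $\kappa$ be the least size of a non-identity class of $T$. The point stabiliser in $T^2$ acts on $T$ by conjugation, and some centraliser has order $\kappa^{O(1)}$. For alternating $T$ take a long cycle, and for Lie type note that the average centraliser order is the class number.

In the last row, intersect the chain with $S$, which has index $q^{O(1)}$ in a subgroup of negligible index. Use Lemma~\ref{chain}(iv) to pass to one copy of $W_S$. Then lift each point to the module of type (M), and intersect with the stabilisers of these lifts. Each lift costs an index of at most $q^2$, so Proposition~\ref{geo} applies for the $O(\lambda)$ steps required.

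The other actions with large alternating socle have base size two~\cite{bgs}. A diagonal group with socle $T^M$ and $M\ge3$ has base size two, unless $M\ge|T|-2$ and its top group contains $\mathrm A_M$~\cite[Theorem 1]{hua}. So two families remain.

\medskip\noindent\emph{The remaining diagonal groups, and Lemma~\ref{linear}(iv).}
Let $\mathcal C$ be $T$ or $\F_p^e$ respectively. The points of $\Delta$ are $\mathcal C$-colourings of $M$ letters, of sum zero in the linear case, taken modulo the constant ones. The point stabiliser lies in $\mathrm S_M\times\Aut(\mathcal C)$, and $\log|\Aut(\mathcal C)|$ is small. If $M$ is small, then so is $\log|L|$, and $b(L)=O(\lambda)$; we take $D=\{x\}$ and $\mu=1$.

Otherwise apply Corollary~\ref{linkalt}, and choose $D'\subseteq B$ containing $x$, of size $\min\{|B|,\lceil\log M\rceil\}$. Put $m=|\mathcal C|^{|D'|}$. Since $|\Delta|\le|\mathcal C|^M$, the corollary gives $\log M/\log m=O(b)$. In the chain for $D'$, pass to the subgroup of $J_1$ that induces no automorphism of $\mathcal C$ at any coordinate, and fixes all letters outside $\bigcap_{y\in D'}\Lambda_y$ and two inside. It has negligible index. Up to a factor with trivial action, it acts on $\Delta^{D'}$ as on the $m$-colourings of the other letters. By Lemma~\ref{colour}, the logarithm of its order is small after $O(b\lambda)$ steps. The same is then true of the group $J$ in the chain for $D=\{x\}$.

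It remains to check that $b(J)=O(\lambda)$. The action of $J$ on letters has a base $\Lambda_0$ of small size. Enlarge it so that its size is a power of two greater than $\log|\mathcal C|+2$. A point has at most one representative with support smaller than $M/2$, so its stabiliser preserves that support. Every subset of $\Lambda_0$ of even size is such a support. Hence $O(\lambda)$ points force each letter of $\Lambda_0$ to be fixed. One more point, supported in $\Lambda_0$ and with colours generating $\mathcal C$, completes a base. Lemma~\ref{finish} now applies with $\mu=1$.

\medskip\noindent\emph{Lemma~\ref{linear}(ii) with $e<d/2$.}
Here $d\log q>\ell^{3/2}$. The minimal degree of $\bar S$ is at least $q^{cd}>k$, so $\bar S$ is not a section of $(H/S)\wr\Sym(X)$. Hence $K_1\cap S^X$ is subdirect in $S^X$. By Scott's lemma, its derived subgroup is a product of copies of $S$, whose supports form a block system on $X$. Let $B$ be the support containing $x$. Then $\varphi$ extends to $G_B$. From $|\bar S|^{k/|B|}\le|\Delta|^{bk}$ we get $d/(e|B|)=O(b)$.

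Let $B^+$ consist of the coordinates in $B$ at which this copy of $S$ acts on copies of $U$. Either $B^+=B$, or $B^+$ is half of $B$ and the other half carries $U^*$. If $d/(e|B^+|)\ge\ell^3$, take $D=B$. The chain is then full for $S$, and Proposition~\ref{thin} applies. Otherwise take $D\subseteq B^+$ of size $\min\{|B^+|,\lfloor d/e\rfloor\}$, and apply Proposition~\ref{geo} to the $d\times e|D|$ matrices.

In both cases $d/(e|D|)=O(b)$, and Lemma~\ref{linkbase} supplies the required base sizes. By Lemma~\ref{fprlin}, $\mu=ce|D|\log q$ is admissible. After $O(b\lambda)$ steps,
\[
\log\Phi\le|D|\ell+d\ell^{O(1)}\log q\le b\mu\ell^{O(1)},
\]
so Lemma~\ref{finish} applies.

\subsection{The case $\log|\Delta|\le\ell^3$}

By Mar\'oti's theorem, $\log|L|$ is small unless $L$ acts on subsets. In that case we use Proposition~\ref{subsets}. So after $O(b\lambda)$ steps, the chain at every single coordinate has $\log|J_i|\le b\ell^{O(1)}$. For the test set $D$ of Proposition~\ref{test}, it follows that $\log\Phi\le b\ell^{O(1)}$. We take $\mu=1$. It remains to bound the base size of the group induced by $G_*$ on $\Delta^D$.

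Take one point of $\Delta^D$, and $\lceil\log|D|\rceil=O(\lambda)$ further points whose patterns of agreement with it distinguish the coordinates. Their stabiliser lies in $G_{(D)}$. So the base size is at most $O(\lambda)+b(L)$. By Pyber's bound and Lemma~\ref{linear}, this is $O(b+\lambda)$, unless Lemma~\ref{linear}(ii) holds with $d/e>C\lambda$.

In that case, apply Lemma~\ref{link} to $\varphi:G_x\to\Aut(\bar S)$, and construct $D$ from a maximal chain of blocks through $B$. Each translate of $B$ meeting $D$ contains at least $\min\{|B|,\ell^4\}$ coordinates of $D$. Also $d\le\ell^3$. If $|B|\ge\ell^4$, or if Lemma~\ref{link}(a) holds, then Lemma~\ref{linkbase} shows that $G_{(D)}$ has base size $O(b)$ on $\Delta^D$.

Finally, suppose that $|B|<\ell^4$ and Lemma~\ref{link}(b) holds. Since $d>C\lambda$, the group $\bar S$ is neither alternating nor a section of $\mathrm S_\ell$. So the group $Q$ in that lemma is not a Cameron group. Hence $m\le\ell^2$ and $|B_i|\le\ell^6$. Thus either $B_{i+1}\subseteq B'$, or $B_{i+1}=B''$ and Proposition~\ref{test}(ii) applies. In both cases $G_{(D)}$ lies in the kernel $N$ for every translate of $B_{i+1}$ meeting $D$. It therefore acts trivially on $\bar S$ at every coordinate of $D$. So zero, together with a tensor of rank $e$ at each coordinate, is a base for it on $\Delta^D$. This completes the proof of Theorem~\ref{main}.\qed

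\end{document}
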